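# Exact Bounds on Scaling Regimes and Crossovers in 2D Heisenberg Antiferromagnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive exact constraints on the scaling regimes of the square-lattice Heisenberg antiferromagnet. At each Matsubara frequency the spin susceptibility has a spectral representation in lattice momentum whose total weight is exactly one. It follows that the $N=\infty$ scaling form of the nonlinear $\sigma$-model, including its mass term, is an upper bound on the lattice susceptibility for every spin and temperature. This strengthens the Dyson–Lieb–Simon infrared bound. For $S\ge1$ we then prove that, at all temperatures, the root mean square frequency of the order parameter is at most $2T/\sqrt{3S(S+1)}$, and that $S({\bf Q})/T\chi({\bf Q})\le1+1/[9S(S+1)]$. The spin dependence of the frequency bound is optimal up to a constant. For $S=1$ the bounds are $0.82\,T$ and $1.056$, well below the quantum critical values of about $1.09\,T$ and $1.1$. The absence of a quantum critical regime, previously inferred from numerical data, thus holds for every $S\geq1$ and every $T$. For all spins, including $S=1/2$, the frequency is exponentially small at low temperature, as required in the renormalized classical regime.

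## I. Introduction

Layered insulators such as $\rm La_2CuO_4$ ($S=1/2$), $\rm K_2NiF_4$ ($S=1$) and $\rm Rb_2MnF_4$ ($S=5/2$) have a wide temperature range of strong two-dimensional spin correlations. Whether these correlations are classical or are governed by a nearby quantum phase transition has been studied by expansions, simulations and experiments. Here we address the question with exact inequalities.

The model is

$$H=J\sum_{\langle ij\rangle}{\bf S}_i\cdot{\bf S}_j,\qquad J>0,\tag{1}$$

on an $L\times L$ torus with $L$ even. Units are such that $k_B=\hbar=a=1$. We write $\beta=1/T$, ${\bf Q}=(\pi,\pi)$, and

$$X=S(S+1),\qquad {\bf k}={\bf q}-{\bf Q},\qquad\gamma=\tfrac12(\cos k_1+\cos k_2),\qquad\int_{\bf k}=\int\frac{d^2k}{(2\pi)^2}.$$

The staggered correlation function in imaginary time is $G({\bf r},\tau)=e^{i{\bf Qr}}\langle S^z_{\bf r}(\tau)S^z_{\bf 0}\rangle$. It is nonnegative (Appendix A). Its on-site value is $G({\bf 0},0)=X/3$, and its equal-time nearest-neighbor value is denoted by $\varepsilon\le X/3$. The structure factor and susceptibility are

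$$S({\bf q})=\sum_{\bf r}e^{-i{\bf kr}}G({\bf r},0),\qquad\chi({\bf q},i\omega_n)=\sum_{\bf r}\int_0^\beta d\tau\,e^{i\omega_n\tau-i{\bf kr}}G({\bf r},\tau),\tag{2}$$

where $\omega_n=2\pi nT$. We abbreviate $\chi({\bf q})=\chi({\bf q},0)$.

Inserting eigenstates of $H$ gives a positive measure $dw_{\bf q}$ on energy differences $E$, such that

$$\chi({\bf q})=\int dw_{\bf q},\qquad S({\bf q})=\int\frac E2\coth\frac E{2T}\,dw_{\bf q},\qquad\chi({\bf q},i\omega_n\ne0)=\int\frac{E^2\,dw_{\bf q}}{E^2+\omega_n^2}.\tag{3}$$

Its second moment is the usual double commutator,

$$f({\bf q})=\int E^2\,dw_{\bf q}=\langle[S^z_{-\bf q},[H,S^z_{\bf q}]]\rangle=8J\varepsilon(1+\gamma).\tag{4}$$

We study the ratio $W$, the equivalent energy $\mu$, and the root mean square frequency $\bar\omega$ of the order parameter:

$$W=\frac{S({\bf Q})}{T\chi({\bf Q})}=\frac\mu{2T}\coth\frac\mu{2T},\qquad\bar\omega^2=\frac{f({\bf Q})}{\chi({\bf Q})}=\frac{16J\varepsilon}{\chi({\bf Q})}.\tag{5}$$

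The function $x\coth x$ is increasing and concave in $x^2$, and is at most $1+x^2/3$. Jensen's inequality therefore gives the standard relations [1,2]

$$\mu\le\bar\omega,\qquad1\le W\le1+\frac{\bar\omega^2}{12T^2}.\tag{6}$$

By an infinite-volume state we mean a limit along any sequence of tori on which the equal-time and Matsubara correlations converge. In such a state $\chi({\bf Q})$ is the sum of the limiting static correlations. Since $G\ge0$, Fatou's lemma gives $\liminf\chi_L({\bf Q})\ge\chi({\bf Q})$. An upper bound on $\bar\omega$ in all these states therefore bounds $\limsup_{L\to\infty}$ of the torus values of $\bar\omega$, $\mu$ and $W$. Our bounds are meant in this sense.

If $\chi({\bf Q})=\infty$, then $\bar\omega=0$ and there is nothing to prove. We may thus assume $\chi({\bf Q})<\infty$, in which case every $\chi({\bf q},i\omega_n)$ is continuous in $\bf q$.

## II. Overview of Classical and Quantum Critical Behavior

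The $\sigma$-model analysis of Chakravarty, Halperin and Nelson [3] distinguishes two regimes above an ordered ground state. In the *renormalized classical* (RC) regime, $\bar\omega/T$ is exponentially small and $W\to1$. In the *quantum critical* (QC) regime, $\mu/T$ and $W$ are universal numbers. The $1/N$ expansion of Chubukov, Sachdev and Ye [4] gives a spin-wave mass $m\simeq1.04\,T$ and, in the notation of Ref. [5], $\mu=u_2m$ with $u_2\simeq1.05$. Thus

$$\mu_{\rm QC}\simeq1.09\,T,\qquad W_{\rm QC}\simeq1.1.\tag{7}$$

At $N=\infty$ the value is $\mu=0.962\,T$. Simulations of two coupled planes at their critical point agree with Eq. (7) [6].

Elstner, Glenister, Singh and Sokol [5] used $S({\bf q})/T\chi({\bf q})$ to extract $m$ from high-temperature series. For $S=1/2$ they found a crossover near $T=0.55J$ from RC behavior to the values (7). For $S=1$, analyzed over $1.5J\le T\le1.9J$, they found RC behavior and no QC range. Later series, Monte Carlo and spin-wave studies [7–9] attributed the departures from RC scaling at larger spin to lattice and cutoff effects. All of this evidence is numerical or perturbative.

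Rigorous work starts from the infrared bound of Dyson, Lieb and Simon [2],

$$\chi({\bf q})^{-1}\ge4J(1-\gamma),\tag{8}$$

which extends the classical result of Ref. [10]. Together with sum rules, it yields Néel order at $T=0$ for $S\ge1$ [11,12]. Chadha *et al.* recently obtained Néel order for $S=1/2$ by a computer-assisted argument [13]. However, Eq. (8) is empty at ${\bf q}={\bf Q}$, which is where the mass is measured.

For classical spins a positive transfer matrix leads to spectral representations and improved infrared bounds [14], and reflection positivity allows a comparison with the spherical model [15]. The quantum antiferromagnet is known to be reflection positive only for mirrors that bisect bonds. Such mirrors give a moment representation of correlations at nonzero separation [16,17], but that representation does not include the on-site term or fix the total weight.

Our main observation is that one more source, a shift of the spins in the bonds cut by the mirror, supplies both. The resulting representation puts a mass term into Eq. (8), and a sum rule then bounds the mass at all temperatures.

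## III. Exact Scaling Form

The following statement is proved in Appendix A. For every $S$, $T$, $k_2$ and $\omega_n$ there is a **probability** measure $p$ on $(-1,1)$ such that

$$\boxed{\;J\chi({\bf q},i\omega_n)=\int dp(\lambda)\,\frac{\lambda}{1+\lambda^2-2\lambda\cos k_1}\;}\tag{9}$$

for all $k_1$. The same holds with the two axes exchanged. Negative $\lambda$ are allowed.

Put $t=2\cos k_1$ and call the integrand $h$. Then $\partial_th=h^2$, whatever the sign of $\lambda$. Because $p$ has unit weight,

$$\partial_t(J\chi)=\int h^2\,dp\ge(J\chi)^2.\tag{10}$$

Hence $\chi$ increases with $t$, and $-\partial_t\chi^{-1}\ge J$ wherever $\chi>0$. Integrating first in $k_1$ and then in $k_2$ gives

$$\chi({\bf q},i\omega_n)^{-1}\ge\chi({\bf Q},i\omega_n)^{-1}+4J(1-\gamma),\tag{11}$$

with the convention $1/0=\infty$. At $\omega_n=0$ this is Eq. (8) with the additional term $1/\chi({\bf Q})$.

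The frequency dependence is controlled by $\chi({\bf q},i\omega_n)^{-1}\ge\chi({\bf q})^{-1}+\omega_n^2/f({\bf q})$, which is also derived in Appendix A. Since $f({\bf q})\le f({\bf Q})$, we obtain

$$\chi({\bf q},i\omega_n)\le\frac{16J\varepsilon}{\bar\omega^2+4c_*^2(1-\gamma)+\omega_n^2},\qquad c_*=4J\sqrt\varepsilon.\tag{12}$$

For small $\bf k$, $4(1-\gamma)\simeq k^2$. The right side is then the $N=\infty$ propagator $A/(m^2+c^2k^2+\omega_n^2)$ on which the fits of Ref. [5] are based. Here it is an exact bound over the whole zone, with equality at ${\bf k}=0$, $\omega_n=0$. Its amplitude and velocity depend on temperature only through the energy per site, $-6J\varepsilon$.

Equation (9) also constrains the correlation length. Let $1/\xi$ be the exponential decay rate of the static correlation between two columns of the lattice. At $k_2=\omega_n=0$ the measure $p$ is supported in $|\lambda|\le e^{-1/\xi}$. Therefore

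$$J\chi({\bf Q})\le\frac1{4\sinh^2(1/2\xi)}\le\xi^2,\qquad\text{so that}\qquad\frac{c_*}\xi\le\bar\omega.\tag{13}$$

Equations (9) and (11) hold for the two-plane model of Refs. [5,6] as well, at any interlayer coupling. In that case $J$ is the in-plane exchange and $\chi$ is the susceptibility per spin that is odd under exchange of the layers.

## IV. Scaling Regimes

### A. Spin one and larger

Define

$$y=\frac1{4J\chi({\bf Q})},\qquad z=1+y,\qquad b=\frac{8T^2}{\bar\omega^2}.\tag{14}$$

Then $\bar\omega^2=64J^2\varepsilon y$. We may assume $\varepsilon>0$, since otherwise $\bar\omega=0$.

Equation (11) reads $\chi({\bf q})\le1/[4J(z-\gamma)]$. From Eq. (3) and $x\coth x\le\sqrt{1+x^2}$ one also has $S^2\le T^2\chi^2+\chi f/4$ at each wavevector (Appendix A). Together these give

$$S({\bf q})\le\left[\frac{T^2}{16J^2(z-\gamma)^2}+\frac\varepsilon2\,\frac{1+\gamma}{z-\gamma}\right]^{1/2}=\sqrt{\frac\varepsilon2}\left[\frac{by}{(z-\gamma)^2}+\frac{1+\gamma}{z-\gamma}\right]^{1/2}.\tag{15}$$

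We now use the sum rule

$$\int_{\bf k}(\gamma+\tfrac12)\,S({\bf q})=\varepsilon+\frac X6.\tag{16}$$

Following Ref. [12], we keep only the region where the weight is positive. Let $\psi=\max(\gamma+\frac12,0)$ and

$$I(y,b)=\int_{\bf k}\psi\left[\frac{by}{(z-\gamma)^2}+\frac{1+\gamma}{z-\gamma}\right]^{1/2}.\tag{17}$$

Equations (15) and (16) give $\varepsilon+X/6\le\sqrt{\varepsilon/2}\;I(y,b)$. The left side is at least $2\sqrt{\varepsilon X/6}$, so the unknown energy cancels:

$$I(y,b)^2\ge\frac{4X}3.\tag{18}$$

Appendix B proves the purely numerical inequality

$$I(y,12)^2<\frac83\qquad\text{for all }y>0.\tag{19}$$

Let $S\ge1$, so that $X/2\ge1$, and suppose that $b\le6X$. The bracket in Eq. (17) is then at most $X/2$ times its value at $b=12$. This gives $I(y,b)^2<(X/2)(8/3)=4X/3$, contradicting Eq. (18). Hence $b>6X$.

With Eq. (6) we have proved our main result. **For every $S\ge1$ and every $T>0$,**

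$$\boxed{\;\mu\le\bar\omega\le\frac{2T}{\sqrt{3S(S+1)}},\qquad\frac{S({\bf Q})}{T\chi({\bf Q})}\le1+\frac1{9S(S+1)}.\;}\tag{20}$$

By Eq. (13), the mass $c_*/\xi$ obeys the same bound as $\bar\omega$. The numerical values are:

| | $S=1$ | $S=3/2$ | $S=2$ | $S=5/2$ | QC, Eq. (7) |
|---|---|---|---|---|---|
| $\mu/T$ | $\le0.817$ | $\le0.597$ | $\le0.472$ | $\le0.391$ | $\simeq1.09$ |
| $W$ | $\le1.056$ | $\le1.030$ | $\le1.019$ | $\le1.013$ | $\simeq1.1$ |

Already for $S=1$, the mass $m=\mu/u_2$ of Ref. [5] never exceeds $0.78\,T$, compared with the QC value $1.04\,T$. The gap is about three times the entire $1/N$ correction to $m$. The bound on $\mu$ also lies below the $N=\infty$ value. No model with $S\ge1$ reaches the QC amplitudes, even at an isolated temperature.

The power of $S$ in the frequency bound cannot be improved. Appendix C shows that $\bar\omega\ge0.02\,T/\sqrt X$ at $T=12JX$. The maximum of $\bar\omega/T$ over temperature is therefore of exact order $1/\sqrt{S(S+1)}$.

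### B. Low temperatures and spin one-half

Appendix C also proves that, for every spin and all sufficiently low temperatures,

$$\bar\omega\le Je^{-\alpha J/T},\qquad W-1\le\frac{J^2}{12T^2}e^{-2\alpha J/T},\qquad\alpha=\begin{cases}\frac12(X-\frac54),&S\ge1,\\[2pt]0.003,&S=1/2.\end{cases}\tag{21}$$

This is the RC separation between frequency and temperature. The exponents are not optimal: the $\sigma$-model predicts $2\pi\rho_s/J$, where $\rho_s$ is the spin stiffness [3]. The case $S=1/2$ uses the ground-state order established in Refs. [13,18]. No other result of this paper depends on it.

A simple bound covers the remaining temperatures. Positivity of $G$ gives, on every torus,

$$X/3\le S({\bf Q})\le\chi({\bf Q})\,(T+\bar\omega/2).$$

Inserting $\chi({\bf Q})=16J\varepsilon/\bar\omega^2$ and $\varepsilon\le X/3$ yields $\bar\omega\le8J+4\sqrt{JT}$. Together with Eq. (21), this shows that $\bar\omega/T$ is bounded over all temperatures for $S=1/2$ too, although we have no explicit constant. Since $\bar\omega/T\to0$ at both ends of the temperature axis, a QC range for $S=1/2$ can only be an intermediate one.

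## V. Conclusion

The susceptibility of the square-lattice Heisenberg antiferromagnet has the normalized spectral representation (9). It is therefore bounded by a massive $\sigma$-model propagator at all wavevectors, Matsubara frequencies and temperatures.

From this we obtained the bounds (20). Reference [5] inferred the absence of QC behavior for $S=1$ from series data in a limited temperature interval. The bounds establish it, by the same diagnostic, for all $S\ge1$ and all $T$. They involve no expansion, no fit and no assumed mapping to a field theory. Field theory enters only through the comparison values (7).

Spin one-half is thus the only spin for which the model (1) can show the QC amplitudes, and it does not show them at low temperature. We have not decided whether the agreement found in Ref. [5] for $0.65J<T<J$ reflects true quantum criticality. Our sum-rule argument gives no uniform bound at $S=1/2$, for the same reason that Eq. (8) and the nearest-neighbor sum rule fail to prove Néel order there [12].

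## Appendix A: Spectral Representation

### 1. Positivity

Rotate the spins of one sublattice by $\pi$ about the $y$ axis. Then

$$-H=J\sum_{\langle ij\rangle}\sum_\alpha R_i^\alpha R_j^\alpha=J\sum_{\langle ij\rangle}\left[S_i^zS_j^z+\tfrac12(S_i^+S_j^++S_i^-S_j^-)\right],\tag{A1}$$

where $R=(S^x,iS^y,S^z)$ are real matrices. In this frame $G=\langle S^z_{\bf r}(\tau)S^z_{\bf 0}\rangle$. By rotational invariance of the original model, $G$ also equals $\langle S^x_{\bf r}(\tau)S^x_{\bf 0}\rangle$.

Both $e^{-\tau H}$ and $S^x$ have nonnegative entries in the $S^z$ basis, so $G\ge0$ for $0\le\tau\le\beta$. Moreover, $G$ is even in each coordinate and symmetric under $\tau\to\beta-\tau$.

### 2. The moment problem

Label the sites by a column $j$ and a row $l$. Let $\varphi(l,\tau)$ be real, continuous in $\tau$, supported on finitely many rows, and normalized by $\sum_l\int_0^\beta\varphi^2d\tau=1$. Define

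$$\Phi_j=\sum_l\int_0^\beta d\tau\,\varphi(l,\tau)S^z_{j,l}(\tau),\qquad g(j)=\langle{\cal T}\,\Phi_j\Phi_0\rangle,\tag{A2}$$

where $\cal T$ denotes time ordering.

Cut the torus into halves that are exchanged by $j\to1-j$. For real $u=(u_0,\dots,u_n)$ and $v=(v_0,\dots,v_n)$, with $n\le L/2$, consider

$$Z(u,v)={\rm Tr}\,{\cal T}\exp\Big\{-\int_0^\beta H\,d\tau+\sum_{j=1}^n(u_j\Phi_j+v_j\Phi_{1-j})+J(u_0\Phi_0+v_0\Phi_1+u_0v_0)\Big\}.\tag{A3}$$

The last group of terms amounts to the replacement

$$S^z_{1,l}S^z_{0,l}\to(S^z_{1,l}+u_0\varphi)(S^z_{0,l}+v_0\varphi)$$

in the bonds between columns 0 and 1. Identify the two halves by reflection. At each time, the operator in the exponent then has the form

$$B_u\otimes1+1\otimes B_v+J\sum_iC_{i,u}\otimes C_{i,v},$$

where all matrices are real and $i$ runs over the cut bonds and spin components.

Expand in the last sum, as in the usual proof of reflection positivity [2,16]. In each term the trace factorizes as $F(u)F(v)$, with the same real function $F$ in both factors and with a positive coefficient. The series converges uniformly for bounded complex $u,v$ and may be differentiated term by term. Hence the matrix $Z^{-1}\partial_{u_i}\partial_{v_j}Z$ at $u=v=0$ is positive semidefinite. Its entries are

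$$(0,0):\ J+J^2g(1),\qquad(0,j),\,(j,0):\ Jg(j-1),\qquad(i,j):\ g(i+j-1),\qquad i,j\ge1.$$

Divide the zeroth row and column by $J$, and multiply the matrix by $J$. The result is the Hankel matrix $[M_{i+j}]_{i,j\ge0}$, where

$$M_0=1+Jg(1),\qquad M_s=Jg(s-1)\quad(s\ge1).\tag{A4}$$

In particular, $M_0-M_2=1$.

Take $\varphi\propto\cos(k_2l+\omega_n\tau)$ for $|l|\le\ell$, and zero elsewhere. Let $L\to\infty$ and then $\ell\to\infty$. Since $G\ge0$ and $\chi({\bf Q})<\infty$, the function $g$ converges to

$$g(j)=\sum_l\int_0^\beta d\tau\,e^{i\omega_n\tau-ik_2l}\,G((j,l),\tau),\qquad\sum_j|g(j)|\le\chi({\bf Q}).$$

Positivity survives both limits, for Hankel matrices of every size. By Hamburger's theorem, $M_s=\int\lambda^sd\nu$ for a positive measure $\nu$.

The sum $\sum_sM_{2s}$ is finite. Therefore $\nu$ is carried by $(-1,1)$, and $\int d\nu/(1-\lambda^2)<\infty$. We have found that

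$$Jg(j)=\int\lambda^{|j|+1}d\nu\quad\text{for all }j,\qquad\int(1-\lambda^2)\,d\nu=1.\tag{A5}$$

The Fourier series in $j$ may be summed under the integral, by absolute convergence. Setting $dp=(1-\lambda^2)d\nu$ and using

$$\sum_j\lambda^{|j|}e^{-ik_1j}=\frac{1-\lambda^2}{1+\lambda^2-2\lambda\cos k_1}$$

gives Eq. (9). The even moments of $\nu$ show that the edge of its support is the decay factor of $g$, as used in Eq. (13).

For two planes, let $l$ include the layer index and take $\varphi$ equal on both layers. The interlayer bonds are not cut, so they belong to $B_u$ and $B_v$, and the proof is unchanged.

### 3. Frequency dependence

For real $t$ and $s>0$,

$$\frac{E^2}{E^2+\omega^2}\le t^2+(1-t)^2\frac{E^2}{\omega^2},\qquad\frac E2\coth\frac E{2T}\le\frac s2+\frac{T^2+E^2/4}{2s}.$$

Integration against $dw_{\bf q}$ gives, on every torus,

$$\chi({\bf q},i\omega_n)\le t^2\chi+\frac{(1-t)^2f}{\omega_n^2},\qquad S({\bf q})\le\frac{s\chi}2+\frac{T^2\chi+f/4}{2s}.\tag{A6}$$

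These inequalities are linear. When they are tested against a nonnegative trigonometric polynomial in $\bf q$, only finitely many real-space correlations enter, so they pass to infinite volume. In particular, the limiting structure factor has a bounded density.

Optimizing over rational $t$ and $s$ then gives

$$\chi({\bf q},i\omega_n)^{-1}\ge\chi^{-1}+\omega_n^2/f,\qquad S^2\le T^2\chi^2+\chi f/4,$$

the second for almost every $\bf q$.

## Appendix B: The Brillouin Zone Integral

We prove Eq. (19). Let ${\cal M}(a,a')$ be the arithmetic-geometric mean. The square-lattice Green function and the density of states of $\gamma$ are the familiar elliptic integrals

$$\Gamma(y)=\int_{\bf k}\frac1{z-\gamma}=\frac1{{\cal M}(2+y,y)},\qquad\rho(\gamma)=\frac1{\pi{\cal M}(1,|\gamma|)}.\tag{B1}$$

Since ${\cal M}(1,\frac12)>0.728$, we have $\rho\le0.44$ for $|\gamma|\ge\frac12$. We also use $\int_{\bf k}\gamma^2=\frac14$ and the standard spin-wave integrals [19]

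$$\int_{\bf k}(1-\gamma^2)^{-1/2}=1.393\ldots,\qquad\int_{\bf k}(1-\gamma^2)^{1/2}=0.842\ldots.$$

Write $\psi=(\gamma+\frac12)+\sigma$, where $\sigma=\max(-\gamma-\frac12,0)$. We integrate the first term exactly and bound the second using $\rho\le0.44$:

$$\int_{\bf k}\psi\le\frac12+\frac{0.44}8=0.555,\qquad\int_{\bf k}\psi\,(1+\gamma)\le\frac34+\frac{0.44}{48}<0.76,\tag{B2}$$

$$\int_{\bf k}\psi\sqrt{\frac{1+\gamma}{1-\gamma}}\le\frac32(1.394)-0.842+\frac{0.055}{\sqrt3}<1.281,\tag{B3}$$

$$A(y)\equiv\int_{\bf k}\frac\psi{z-\gamma}\le(y+\tfrac32)\Gamma-1+0.44\left(\tfrac12-\tfrac32\ln\tfrac43\right)\le\frac{y+3/2}{{\cal M}(2+y,y)}-0.969.\tag{B4}$$

### 1. The range $y\le0.0025$

Use $\sqrt{a+a'}\le\sqrt a+a'/(2\sqrt a)$ and Eq. (B3):

$$I(y,12)\le1.281+6y\int_{\bf k}\frac\psi{\sqrt{1+\gamma}\,(z-\gamma)^{3/2}}.$$

The factor $\psi/\sqrt{1+\gamma}$ is nondecreasing in $\gamma$. The region $\gamma\ge\frac12$ thus contributes at most $(3/2\sqrt2)(0.88/\sqrt y)$ to the integral. The region $\gamma<\frac12$ contributes at most $\sqrt{2/3}\;2^{3/2}$. Hence

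$$I(y,12)\le1.281+5.61\sqrt y+14y<1.60<\sqrt{8/3}.$$

### 2. The range $y\ge0.0025$

The Cauchy–Schwarz inequality and Eq. (B2) give $I(y,12)^2\le A\,(0.76+12yA)$. With $w=1/A$, it suffices to show that

$$D(y,w)=\tfrac83w^2-0.76\,w-12y>0.\tag{B5}$$

The function $D$ increases with $w$ for $w>0.15$, so a lower bound on $w$ is enough.

Cauchy–Schwarz also gives $AA''\ge2A'^2$ and $A^2\le-A'\int_{\bf k}\psi$. Thus $w(y)$ is concave, and $w'\ge1/0.555>1.8$.

The table lists lower bounds $w_i\le w(y_i)$ obtained from Eq. (B4). Each bound on $\cal M$ follows from at most four steps of the arithmetic-geometric iteration, whose geometric means increase to $\cal M$.

| $y_i$ | ${\cal M}(2+y_i,y_i)\ge$ | $w_i$ | $D(y_i,w_i)\ge$ | $\frac23(w_{i+1}-w_i)^2\le$ |
|---|---|---|---|---|
| 0.0025 | 0.3895 | 0.346 | 0.026 | 0.022 |
| 0.02 | 0.5286 | 0.524 | 0.093 | 0.034 |
| 0.07 | 0.6810 | 0.748 | 0.083 | 0.039 |
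| 0.15 | 0.8333 | 0.989 | 0.056 | 0.041 |
| 0.25 | 0.9840 | 1.235 | 0.128 | 0.071 |
| 0.4 | 1.1805 | 1.561 | 0.511 | — |

By concavity, $w(y)$ lies above the chords joining successive points $(y_i,w_i)$. Along a chord parametrized by $0\le t\le1$,

$$D=(1-t)D_i+tD_{i+1}-\tfrac83(w_{i+1}-w_i)^2\,t(1-t)\ge\min(D_i,D_{i+1})-\tfrac23(w_{i+1}-w_i)^2.$$

The table shows that this is positive on every chord.

For $y\ge0.4$, we have $w\ge1.561+1.8(y-0.4)$. Along this line $dD/dy=1.8(\frac{16}3w-0.76)-12>0$, so $D$ stays positive. This completes the proof of Eq. (19).

## Appendix C: Low and High Temperatures

### 1. Proof of Eq. (21)

Equation (15) implies

$$S({\bf q})\le\frac T{4J(z-\gamma)}+\sqrt{\frac\varepsilon2}\sqrt{\frac{1+\gamma}{1-\gamma}}.\tag{C1}$$

The bound $\rho\le0.44$ for $\gamma\ge\frac12$ gives $\Gamma\le0.44\ln(1+1/2y)+2$. Suppose that $\liminf_{T\to0}T\Gamma/4J\ge\delta>0$. Since $\bar\omega^2=64J^2\varepsilon y$, Eq. (21) then holds for any $\alpha<2\delta/0.44$. It remains to find $\delta$.

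For $S\ge1$, insert Eq. (C1) into Eq. (16), and use Eq. (B3) and $\psi\le\frac32$:

$$\frac32\,\frac{T\Gamma}{4J}\ge\frac X6+\varepsilon-1.281\sqrt{\frac\varepsilon2}\ge\frac X6-\frac{1.281^2}8\ge\frac{X-1.231}6.$$

Thus $\delta=(X-1.231)/9$, which allows $\alpha=\frac12(X-\frac54)$.

For $S=1/2$ we use the theorem of Ref. [13], in the form given in Corollary 1.3 of Ref. [18]. It concerns any translation-invariant state that minimizes the energy density and is invariant under spin rotations, the symmetries of the square and time reversal. In every such state, the structure factor measure of one spin component has an atom of weight at least $7.6\times10^{-4}$ at $\bf Q$.

Take any sequence of our infinite-volume states with $T\to0$, and pass to a convergent subsequence. The limit has all these symmetries. It also minimizes the energy density, because the thermal excess is at most $T\ln2$ per site.

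Integrate Eq. (C1) against a continuous function $0\le\eta({\bf k})\le1$ with $\eta({\bf 0})=1$. By weak convergence, the left side has a limit of at least $7.6\times10^{-4}$. The first term on the right contributes at most $T\Gamma/4J$. The second term is integrable, so its contribution is as small as we wish when $\eta$ has small support. Hence $\delta=7.6\times10^{-4}$, which allows $\alpha=0.003$.

### 2. Optimality of the spin dependence

Set $K=\beta JX=1/12$. In the frame (A1), $-H$ equals, up to a constant, the sum over bonds of $h_{ij}=J(S^2+\sum_\alpha R_i^\alpha R_j^\alpha)$. These operators have nonnegative matrix elements and satisfy $\beta\|h_{ij}\|\le2K=1/6$.

Expanding $e^{-\beta H}$ in the $h_{ij}$ defines a probability measure on bond insertions and $S^z$ histories. Reversing all spins in a cluster of sites joined by insertions preserves the weight. Therefore $G({\bf r},\tau)$ is at most $X$ times the probability that $\bf 0$ and $\bf r$ lie in the same cluster.

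The probability that $n$ given distinct bonds all carry an insertion is at most the mean product of their insertion numbers. By Hölder's inequality for traces, this mean is at most $6^{-n}$. Counting self-avoiding paths gives

$$T\chi({\bf Q})\le X\Big(1+\sum_{n\ge1}4\cdot3^{n-1}6^{-n}\Big)=\frac{7X}3.$$

Next, let $P(\beta)=L^{-2}\ln[Z(\beta)/Z(0)]$. This function is convex, with $P(0)=0$ and $P'=6J\varepsilon$. We apply the Peierls–Bogoliubov inequality with a covering by independent dimers. The normalized trace of $({\bf S}_i\cdot{\bf S}_j)^2$ is $X^2/3$, so

$$6\beta J\varepsilon\ge P\ge\tfrac12\ln\left(1+K^2e^{-K}/6\right)>5.3\times10^{-4}.$$

Consequently $\bar\omega^2/T^2=16\beta J\varepsilon/[T\chi({\bf Q})]>6\times10^{-4}/X$, which gives the lower bound quoted in Sec. IV A.
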